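\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{All local symmetries of the discrete NLS system with arbitrary B\"acklund parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superposition formula for elementary B\"acklund transformations of the nonlinear Schr\"odinger (NLS) hierarchy is a fully discrete system with two sequences of parameters. It is known to have polynomial higher symmetries for arbitrary parameters and rational ones for constant parameters. We determine all its rational local symmetries, of every order, for arbitrary nondegenerate parameters and for dependent variables that are matrices of any size. A parameter value gives rise to a hierarchy of rational flows if and only if it recurs with bounded gaps along the whole lattice; periodicity is not needed. The only other symmetries are the polynomial flows, constant rotations and at most two nonisospectral flows. We also solve the same problem for the underlying differential-difference system.
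\end{abstract}

\newpage
\noindent
Elementary auto-B\"acklund transformations of the nonlinear Schr\"odinger (NLS) hierarchy go back to the 1982 papers of Konopelchenko~\cite{Kono} and Chudnovsky--Chudnovsky~\cite{Chud}. Their superposition formula, met again by Date, Jimbo and Miwa~\cite{DJM} and by Adler and Yamilov~\cite{AY}, is
\begin{equation}
\left\{
\begin{array}{l}
q_{m+1,n}-q_{m,n+1}=(\mu_n-\nu_m)\,q_{m,n}\,(I+r_{m+1,n+1}q_{m,n})^{-1},\\[2mm]
r_{m,n+1}-r_{m+1,n}=(\mu_n-\nu_m)\,(I+r_{m+1,n+1}q_{m,n})^{-1}\,r_{m+1,n+1}.
\end{array}
\right.
\label{quad}
\end{equation}
Its history is traced by Tsuchida~\cite{Tsu}, whose form of the system is obtained by reversing the direction of $m$. We let $q$ be an $M\times N$ and $r$ an $N\times M$ complex matrix (cf.~\cite{Tsu,KX}). We assume throughout that $\mu_n\ne\nu_m$ for all $m,n$, so that no equation degenerates. The B\"acklund transformation itself is the lattice
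\begin{equation}
\left\{
\begin{array}{l}
\partial_x q_n=q_{n+1}+\mu_nq_n-q_nr_{n+1}q_n,\\[2mm]
\partial_x r_{n+1}=-r_n-\mu_nr_{n+1}+r_{n+1}q_nr_{n+1}.
\end{array}
\right.
\label{chain}
\end{equation}
As explained in~\cite{Tsu}, (\ref{chain}) is the first of infinitely many polynomial higher symmetries of (\ref{quad}). For \emph{constant} $\mu_n$ there are also rational symmetries, which in the scalar case begin with
\begin{equation}
\delta q_n=\frac{q_{n-1}}{1+q_{n-1}r_{n+1}},\qquad
\delta r_n=-\frac{r_{n+1}}{1+q_{n-1}r_{n+1}}.
\label{neg}
\end{equation}
Linear combinations of (\ref{chain}) and (\ref{neg}) give the lattice of Gerdjikov and Ivanov~\cite{GI} (see also~\cite{MRT}). Low-order symmetries and recursion operators for constant parameters are studied in~\cite{KMW,KMX,BX}.

Less is known for variable parameters. Adler and Shabat~\cite{AS} observed that lattices such as (\ref{chain}) lose the flows of type (\ref{neg}) when the parameters depend on $n$, and remarked that this was not well understood. The closest earlier work is that of Garifullin, Habibullin and Yamilov~\cite{GHY} on three scalar equations of KdV type. They constructed hierarchies for periodic parameters. They also showed that periodicity is necessary for low-order symmetries that depend on both extreme sites at every lattice point. To our knowledge, the full symmetry algebra of (\ref{quad}) has not been determined even in the scalar case with constant parameters.

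Write $v=(m,n)$ and $|v|=m+n$. The \emph{square around $v$} consists of the sites whose coordinates differ from those of $v$ by at most $\rho$. A \emph{local symmetry} of (\ref{quad}) is a solution $\delta q_v=Q_v$, $\delta r_v=R_v$ of the linearized system such that the entries of $Q_v,R_v$ are rational functions of the variables in this square. The range $\rho\ge1$ must be independent of $v$, but the functions may depend on $v$ in any way. Expressions that agree by virtue of (\ref{quad}) are identified. Local symmetries of (\ref{chain}) are defined likewise, using the sites $n-\rho,\dots,n+\rho$ and allowing no explicit dependence on $x$. Both systems admit the \emph{rotations}
\[
\delta q=\Omega_1q-q\Omega_2,\qquad \delta r=\Omega_2r-r\Omega_1,\qquad
\Omega_1\in\mathfrak{sl}_M,\quad \Omega_2\in\mathfrak{sl}_N .
\]

Let $a$ be a value taken by one of the sequences $(\mu_n)$, $(\nu_m)$. We call $a$ \emph{recurrent} if, for some $k$, it occurs among any $k$ consecutive terms of that sequence. We call it \emph{weakly recurrent} if it occurs infinitely often and the gaps between consecutive occurrences are bounded; it may then be absent from a half-line. Define two spaces:
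\begin{itemize}
\item $\mathcal R$ consists of the rational functions $f(\lambda)$ whose finite poles are all recurrent values.
\item If the parameters take finitely many values, $\mathcal A$ consists of the polynomials $h=\alpha\lambda+\beta$ that vanish at every value that is not weakly recurrent. Otherwise $\mathcal A=0$.
\end{itemize}
We shall construct flows $K_f$ and $Y_h$, linear in $f$ and $h$, and prove the following.

\medskip
\noindent\textbf{(A)} \emph{Every local symmetry of (\ref{quad}) is uniquely the sum of a flow $K_f$ with $f\in\mathcal R$, a flow $Y_h$ with $h\in\mathcal A$, and a rotation. All such sums are local symmetries, and}
\begin{equation}
[K_f,K_g]=0,\qquad [Y_h,K_f]=K_{hf'} .
\label{comm}
\end{equation}
\noindent\textbf{(B)} \emph{The local symmetries of (\ref{chain}) are exactly the sums of a rotation and a flow $K_f$, where all finite poles of $f$ are recurrent values of $(\mu_n)$.}
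\medskip

The polynomial symmetries correspond to polynomials $f$, and (\ref{neg}) corresponds to $f=1/(\lambda-\mu)$. The construction uses a Riccati form of the standard formal diagonalization of a Lax pair (cf.~\cite{GHY}). The completeness proof uses symbols of multilinear expressions, as in~\cite{SW}. The idea that the lowest-order scattering of waves restricts the linear part of a symmetry is familiar from~\cite{CM,ZS}.

We first fix notation. On the face with lowest corner $v=(m,n)$, we label the corners by $00$, $10$, $01$, $11$ and put $d=\mu_n-\nu_m$. A \emph{staircase} is a set of sites with $m-n\in\{k,k+1\}$, ordered by $|v|$. System (\ref{quad}) can be solved for $(q_{10},r_{10})$ and for $(q_{01},r_{01})$. Hence the variables on any staircase are free initial data. All other variables are rational functions of them that are \emph{regular}, meaning that they have no pole at the zero solution. In the same way, the square around $v$ has as free data the variables at its $4\rho+1$ sites on a staircase through $v$. A symmetry is a derivation of the field of rational functions of the initial data.

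The linear part of (\ref{quad}) is
\[
\cD q:=q_{10}-q_{01}-d\,q_{00}=0,\qquad \cD' r:=r_{01}-r_{10}-d\,r_{11}=0 .
\]
These equations are solved by $e_v(\lambda)$ and $1/e_v(\lambda)$, respectively, where
\[
e_{0,0}=1,\qquad e_{m+1,n}=(\lambda-\nu_m)e_{m,n},\qquad e_{m,n+1}=(\lambda-\mu_n)e_{m,n}.
\]
Let $W=\bigcup_v e_v\C[\lambda]$ be the span of all $e_v$. Since $e_v\sim\lambda^{|v|}$ at infinity, the $e_v$ on any staircase form a basis of $W$. A solution of $\cD q=0$ is therefore the same as a linear map $f\mapsto q(f)$ on $W$, with $q(e_v)=q_v$. We represent multilinear expressions in solutions of the linear equations by their \emph{symbols}, replacing the $i$-th factor $q_v$ by $e_v(\lambda_i)$ and the $j$-th factor $r_v$ by $1/e_v(\kappa_j)$.

The spans of the $e_w$ and of the $1/e_w$ over the square around $v$ are
\[
W_v=e_{v-(\rho,\rho)}\,\C[\lambda]_{\le4\rho},\qquad
W'_v=e_{v+(\rho,\rho)}^{-1}\,\C[\lambda]_{\le4\rho}.
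\]
Call $v$ and $w$ \emph{distant} if one of their coordinates differs by more than $4\rho$. Then
\begin{equation}
W_v\cap W_w=0,\qquad W'_v\cap W'_w=0 .
\label{far}
\end{equation}
Indeed, since $\mu_n\ne\nu_m$, the quotient of the two prefactors has more than $4\rho$ finite zeros or more than $4\rho$ finite poles.

To construct the symmetries, attach to each edge $v\to w$ with $|w|=|v|+1$ its parameter $c$, equal to $\mu_n$ or $\nu_m$, and the usual Lax matrix
\[
L_{wv}(\lambda)=\begin{pmatrix}(\lambda-c)I+q_vr_w&q_v\\ r_w&I\end{pmatrix}.
\]
System (\ref{quad}) is equivalent to the zero-curvature equation
\begin{equation}
L_{11,10}L_{10,00}=L_{11,01}L_{01,00}.
\label{zc}
\end{equation}
Consider the Riccati equations
\begin{equation}
\left\{
\begin{array}{l}
z_w=q_v+(\zeta-c)\,z_v\,(I+r_wz_v)^{-1},\\[2mm]
y_v=r_w+(\zeta-c)\,(I+y_wq_v)^{-1}y_w .
\end{array}
\right.
\label{ric}
\end{equation}
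They say that
\begin{equation}
L_{wv}(\zeta)\binom{z_v}{I}=\binom{z_w}{I}(I+r_wz_v),\quad
(y_w,\,I)L_{wv}(\zeta)=(I+y_wq_v)(y_v,\,I).
\label{span}
\end{equation}

On each line $m=\mathrm{const}$, (\ref{ric}) has a unique solution in power series in $\zeta^{-1}$ without constant term. For instance, $(\zeta-c)z_v=(z_w-q_v)(I+r_wz_v)$ determines the coefficients of $z$ recursively as polynomials of bounded range.

If $a$ is a recurrent value of $(\mu_n)$, there is also a unique solution in power series in $\zeta-a$ with regular coefficients. To see this, note that $z_v$ modulo $(\zeta-a)^k$ determines $z_w$ to the same order, and to one more order if $c=a$. Thus the coefficient of $(\zeta-a)^k$ in $z_v$ involves only the sites back to the $(k+1)$-st preceding occurrence of $a$. The same holds for $y_v$ in the forward direction. Recurrence makes these ranges bounded in $v$.

In both cases, use (\ref{ric}) to carry the solution on one line across the transversal edges, in the direction in which the recursion runs. By (\ref{zc}) and (\ref{span}), the result is a solution of the same kind on the neighbouring line. By uniqueness, (\ref{ric}) therefore holds on \emph{all} edges. Recurrent values of $(\nu_m)$ are treated in the same way.

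Now put
\[
P_v=\binom{I}{-y_v}(I+z_vy_v)^{-1}(I,\,-z_v)
=I-\binom{z_v}{I}(I+y_vz_v)^{-1}(y_v,\,I),
\]
and denote its blocks by $P_v^{ij}$. From (\ref{span}) we get
$(I+y_wz_w)(I+r_wz_v)=(I+y_wq_v)(I+y_vz_v)$, and then $P_wL_{wv}(\zeta)=L_{wv}(\zeta)P_v$. Multiply the last relation by $(I,\,-q_v)$ on the left and by $\binom{I}{-r_w}$ on the right. After cancelling $\zeta-c$, we obtain
\begin{equation}
P_w^{11}-q_vP_w^{21}=P_v^{11}-P_v^{12}r_w .
\label{block}
\end{equation}
Define a variation by
\begin{equation}
\left\{
\begin{array}{l}
\delta q_v=-P_v^{12}=z_v(I+y_vz_v)^{-1},\\[2mm]
\delta r_v=P_v^{21}=-(I+y_vz_v)^{-1}y_v .
\end{array}
\right.
\label{gen}
\end{equation}
With $E=\mathrm{diag}(I,0)$, (\ref{block}) gives
\[
\delta L_{wv}(\lambda)=P_wE-EP_v=\frac{P_wL_{wv}(\lambda)-L_{wv}(\lambda)P_v}{\lambda-\zeta}.
\]
This is an infinitesimal gauge transformation, so it preserves (\ref{zc}). Hence every coefficient of (\ref{gen}) is a local symmetry.

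We denote the coefficient of $\zeta^{-k-1}$ by $-K_{\lambda^k}$ and that of $(\zeta-a)^k$ by $K_{(\lambda-a)^{-k-1}}$. Partial fractions then define $K_f$ for all $f\in\mathcal R$. The first two orders at infinity show that $K_1$ is $\delta q=q$, $\delta r=-r$, and that $K_\lambda$ is (\ref{chain}). By (\ref{ric}), the linear part of $z_v$ has the symbol $e_v/(\lambda-\zeta)$. Thus the linear part of $K_fq_v$ has the symbol $fe_v$.

As an example, suppose that at least one of any two consecutive $\mu_n$ equals $a$, the others being arbitrary. In the scalar case, $K_{1/(\lambda-a)}$ is then (\ref{gen}) with
\[
z_n=q_{n-1}+\frac{(a-\mu_{n-1})q_{n-2}}{1+q_{n-2}r_n},\qquad
y_n=r_{n+1}+\frac{(a-\mu_n)r_{n+2}}{1+q_nr_{n+2}} .
\]
For $\mu_n\equiv a$ this reduces to (\ref{neg}).

The flows $Y_h$ extend the familiar symmetries that are linear in a lattice variable~\cite{RH,GHY}. Let $a$ be a weakly recurrent value, say of $(\mu_n)$. Put $\ell_a(v)=\ord_a e_v+\mathrm{const}$, where the constant is chosen so that $\ell_a$ vanishes on the half-line from which $a$ is absent, if there is one, and is zero otherwise.

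At $\zeta=a$, the recursions (\ref{ric}) define $z_v$ from the nearest preceding occurrence of $a$, and $y_v$ from the nearest following one. So $P_v$ is defined, with bounded range, wherever $\ell_a(v)\ne0$; elsewhere we read $\ell_aP$ as zero. Equations (\ref{ric}) again hold on the transversal edges. Next to an occurrence of $a$ they coincide with (\ref{quad}), and they propagate by (\ref{zc}).

Consider the gauge transformation generated by $\ell_a(v)P_v/(\lambda-a)$. On edges with $c\ne a$, the function $\ell_a$ does not change and the previous computation applies. On edges with $c=a$, it increases by one, while $z_w=q_v$ and $y_v=r_w$. There $P_wL_{wv}(a)=0=L_{wv}(a)P_v$, and each side of (\ref{block}) equals $I$. Consequently, this transformation varies $q_v,r_v$ by $\ell_a(v)$ times (\ref{gen}), and varies every parameter equal to $a$ by $-1$.

System (\ref{quad}) is also invariant under $\delta q_v=\alpha|v|q_v$, $\delta r_v=\alpha(2-|v|)r_v$, $\delta c=\alpha c+\beta$. For $h=\alpha\lambda+\beta\in\mathcal A$, the variations of the parameters cancel in the combination
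\begin{equation}
Y_h:\quad\left\{
\begin{array}{l}
\displaystyle\delta q_v=\alpha|v|q_v-\sum_a h(a)\ell_a(v)\,P_v^{12}\big|_{\zeta=a},\\[4mm]
\displaystyle\delta r_v=\alpha(2-|v|)r_v+\sum_a h(a)\ell_a(v)\,P_v^{21}\big|_{\zeta=a},
\end{array}
\right.
\label{Y}
\end{equation}
where $a$ runs over the parameter values with $h(a)\neq0$. So $Y_h$ is a local symmetry. The linear part of $Y_hq_v$ has the symbol $(h\partial_\lambda+\varphi)e_v$ for a rational function $\varphi$ independent of $v$.

We now prove that there are no other local symmetries. Let $(Q,R)$ be one. The first linearized equation is
\begin{equation}
Q_{10}-Q_{01}=d\,(I+q_{00}r_{11})^{-1}(Q_{00}-q_{00}R_{11}q_{00})(I+r_{11}q_{00})^{-1}.
\label{lin}
\end{equation}
The reflection $q_v\leftrightarrow r_{-v}$, $\mu_n\to\mu_{-n-1}$, $\nu_m\to\nu_{-m-1}$ preserves the form of (\ref{quad}). Hence every statement about $Q$ has a counterpart for $R$. We proceed in five steps.

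\medskip
(i) \emph{The symmetry is regular.}
Let $u$ be an entry of $Q_v$ or $R_v$, and let $b$ be its denominator in the free data of the square around $v$. Choose a staircase all of whose sites are distant from $v$. Express $q_v,r_v$ through this staircase and apply the chain rule. This shows that $u\prod b_w$ is regular for some finite product of denominators $b_w$ belonging to squares around distant sites $w$.

By (\ref{far}), the free data of the squares around $v$ and $w$ together have independent differentials at zero. So the set $b=b_w=0$ has codimension at least two near zero, and $b$ and $b_w$ have no common factor vanishing there. Since $ub$ and $u\prod b_w$ are both regular, unique factorization shows that $u$ is regular. We may therefore expand $Q_v,R_v$ in Taylor series in the free data of their square.

\medskip
(ii) \emph{There are no constant terms. The linear terms have the form $Q=Tq$, $R=T'r$, and they determine the symmetry.}
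We use the following observation. Let $Z_v\in W_v^{\otimes i}$ with $i\ge2$, and write
\[
Z_v=\lambda_1^{|v|+k}X_v+O(\lambda_1^{|v|+k-1}),\qquad X_v\in W_v^{\otimes(i-1)},
\]
with $k$ independent of $v$. Initially we can take $k=2\rho$. If $\cD Z=O(\lambda_1^{|v|+k})$ on every face, then $X_{10}=X_{01}$. So $X_v$ depends only on $|v|$, and it vanishes by (\ref{far}). We can then lower $k$ by one. In particular, $\cD Z=0$ implies $Z=0$.

The constant term $R^0$ of $R$ satisfies $\cD'R^0=0$. Put $r=0$ in (\ref{lin}), and let $q$ be a scalar solution of $\cD q=0$ times a constant matrix $H$. Let $\eta_v$ be a fixed entry of $HR_v^0H$. The corresponding entry of the quadratic part of $Q_v$ has a symbol $Z_v\in W_v^{\otimes2}$ with
\[
\cD Z=-d\,\eta_{11}\,e_{00}(\lambda_1)e_{00}(\lambda_2).
\]
The observation lets us lower $k$ to $-1$, where we find
\[
X_{10}-X_{01}=-d\,\eta_{11}e_{00}=(\eta_{10}-\eta_{01})e_{00}=-\eta_{11}(e_{10}-e_{01}).
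\]
Hence $X_w-X_v-\eta_we_v$ takes equal values on the two edges $v\to w$ leaving a site, and also on the two edges entering a site. It therefore depends only on $|v|$, and it vanishes by (\ref{far}) with $\rho+1$ in place of $\rho$. Sum this relation along a long piece of a staircase. We find that $\sum\eta_we_v$ involves only basis elements near the two ends, so $\eta=0$. Since $H$ is arbitrary, $R^0=0$. By reflection, $Q$ has no constant term either.

The terms of lowest total degree among all $Q_v,R_v$ now solve the linear equations whenever $q,r$ do. Let $Z_v$ be the symbol of a component of such a term in $Q_v$, of degree $i$ in $q$ and $j$ in $r$. Then $\cD Z=0$.

If $j\ge1$, then $Z_v=O(\kappa_1^{2\rho-|v|})$. But $\cD Z=0$ expresses $Z_v$ as a linear combination of $Z_w$ with $|w|$ as large as we like, so $Z=0$. If $j=0$ and $i\ge2$, the observation gives $Z=0$. Only $(i,j)=(1,0)$ remains, which proves (ii).

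\medskip
(iii) \emph{The cubic terms impose an identity on $T$.}
Write $(Tq)_v=\sum_wT_{vw}q_w$, where $w$ runs over the sites of the free data in the square around $v$. We use this formula for arbitrary matrix functions on the lattice. Suppose that
\[
\cD q=0,\qquad \cD'\eta=0,\qquad \cD\sigma=-d\,q_{00}\eta_{11}q_{00}.
\]
Then $(\theta q+\varepsilon\theta^2\sigma,\ \varepsilon\eta)$ solves (\ref{quad}) modulo $\varepsilon^2$. The coefficient of $\varepsilon\theta^2$ in (\ref{lin}) gives
\begin{equation}
\cD\bigl(T\sigma+C(q,\eta)\bigr)
=-d\,\bigl[(Tq)_{00}\eta_{11}q_{00}+q_{00}(T'\eta)_{11}q_{00}+q_{00}\eta_{11}(Tq)_{00}\bigr].
\label{cubic}
\end{equation}
Here $C$ is the part of $Q$ that is quadratic in $q$ and linear in $r$. We eliminate $C$ by making three choices of $\eta$ whose sum is zero.

A direct calculation shows that
\begin{equation}
s_v=\frac{e_v(\lambda_1)e_v(\lambda_2)}{e_v(\kappa)(\kappa-\lambda_1)(\kappa-\lambda_2)}
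\quad\text{satisfies}\quad
\cD s=-d\,\frac{e_{00}(\lambda_1)e_{00}(\lambda_2)}{e_{11}(\kappa)} .
\label{s}
\end{equation}
For $\pi=\infty,\mu,\nu$, let $\Res_\pi$ denote, respectively, the residue at $\kappa=\infty$, the sum of the residues at the values of $(\mu_n)$, and the sum of the residues at the values of $(\nu_m)$. For $g\in W$ we can write
\[
\Res_\pi g(\kappa)s_v=\sum_i f_i(\lambda_1)\tilde f_i(\lambda_2),\qquad f_i,\tilde f_i\in W,
\]
because $e_v/(\lambda-a)^k\in W$ whenever $g/e_v$ has a pole of order at least $k$ at $a$.

Let $V$ be the space of $N\times M$ matrices. For $G=gB\in W\otimes V$ and solutions $q,\tilde q$ of the linear equation, put
\[
\eta^\pi_v(G)=\Res_\pi\frac{G(\kappa)}{e_v(\kappa)},\qquad
\sigma^\pi_v(q,G,\tilde q)=\sum_i q(f_i)\,B\,\tilde q(\tilde f_i),
\]
and extend linearly in $G$. Then
\[
\cD'\eta^\pi=0,\qquad \cD\sigma^\pi=-d\,q_{00}\eta^\pi_{11}\tilde q_{00},\qquad
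\eta^\infty+\eta^\mu+\eta^\nu=0 .
\]
Both $\eta^\pi$ and $\sigma^\pi$ vanish on a half-plane \emph{of type $\pi$}. By this we mean $m+n\ge k$ for $\pi=\infty$, $n\le k$ for $\pi=\mu$, and $m\le k$ for $\pi=\nu$. Since $d\ne0$, a solution of $\cD u=0$ that vanishes on a half-plane of any of these types is zero.

For $u,v$ on one staircase, $\Res_\infty(e_u/e_v)$ is $-1$ if $v$ is the successor of $u$, and zero otherwise. Thus $\eta^\infty$ is a bijection from $W\otimes V$ onto the solutions of $\cD'\eta=0$ with finite support on that staircase. The operator $T'$ preserves these solutions. Hence
\[
T'\eta^\infty(G)=-\eta^\infty(SG)
\]
defines a linear operator $S$ on $W\otimes V$, and $S$ determines $T'$.

The same formula holds for $\pi=\mu$ and $\pi=\nu$. Indeed,
\[
T'\eta^\mu(G)+\eta^\mu(SG)=-T'\eta^\nu(G)-\eta^\nu(SG)
\]
vanishes on half-planes of both types. It therefore vanishes for all sufficiently negative $|v|$, and then everywhere, because it is annihilated by $\cD'$.

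By (\ref{cubic}), the function
\[
T\sigma^\pi(q,G,q)+C(q,\eta^\pi(G))-\sigma^\pi(Tq,G,q)-\sigma^\pi(q,G,Tq)+\sigma^\pi(q,SG,q)
\]
is annihilated by $\cD$. It vanishes on a half-plane of type $\pi$, so it is zero. When we sum over $\pi$, the term $C$ drops out. The residue theorem gives $\sum_\pi\Res_\pi gs_v=-\Bez(g,e_v)$, where
\[
\Bez(g,f)=\frac{g(\lambda_1)f(\lambda_2)-f(\lambda_1)g(\lambda_2)}{\lambda_1-\lambda_2}
\]
is the Bezoutian.

To state the resulting identity, regard $A\in V$ as the linear form $H\mapsto\tr(AH)$ on $M\times N$ matrices, and write $A\cdot B$ for the product of two such forms. Define an operator $J$ on quadratic forms by $J(A\cdot B)(H)=\tr(AHBH)$. It is an involution, since it sends $H_{ik}H_{jl}$ to $H_{il}H_{jk}$. Put
\[
\Bez(gB,fA)=\Bez(g,f)\otimes J(B\cdot A).
\]
Regard $fA\in W\otimes V$ as the linear form $q\mapsto\tr(Aq(f))$, and let $T$ act on $W\otimes V$ by transposition. The summed equation then reads
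\begin{equation}
(T\otimes1+1\otimes T)\Bez(G,F)=\Bez(SG,F)+\Bez(G,TF)
\label{key}
\end{equation}
for all $F,G\in W\otimes V$.

\medskip
(iv) \emph{Up to a rotation, $T=(\alpha\lambda+\beta)\partial_\lambda+\varphi(\lambda)$ with a scalar rational function $\varphi$.}
For $f\ne0$, write $T(fA)=f\,t_f(\lambda)A$ and $S(fA)=f\,\tilde t_f(\lambda)A$, where $t_f,\tilde t_f$ are rational functions with values in $\mathrm{End}\,V$. Let $\Delta$ denote the value at $\lambda_1$ minus the value at $\lambda_2$. Since $\Bez(fB,fA)=0$, (\ref{key}) gives
\[
(\Delta\tilde t_f)B\cdot A=B\cdot(\Delta t_f)A .
\]
Taking $A=B$ yields $\Delta\tilde t_f=\Delta t_f$. Taking $A,B$ independent shows that every $A$ is an eigenvector of $\Delta t_f$, so $\Delta t_f$ is scalar (this is automatic if $\dim V=1$).

Thus $\tilde t_f-t_f$ and the traceless part of $t_f$ do not depend on $\lambda$. By the linearity of $S$ and $T$, they do not depend on $f$ either. Hence $T=T_0+t$ and $S=T_0+\tilde t$, where $T_0$ acts on $W$ and $t,\tilde t\in\mathrm{End}\,V$ are constant. Equation (\ref{key}) becomes
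\begin{gather*}
\Phi(g,f)\otimes J(B\cdot A)=\Bez(g,f)\otimes\Psi(B,A),\\
\Phi(g,f)=(T_0\otimes1+1\otimes T_0)\Bez(g,f)-\Bez(T_0g,f)-\Bez(g,T_0f),\\
\Psi(B,A)=J(\tilde tB\cdot A+B\cdot tA)-(t\otimes1+1\otimes t)J(B\cdot A).
\end{gather*}
The variables separate, so $\Phi=-\alpha\Bez$ and $\Psi(B,A)=-\alpha J(B\cdot A)$ for some constant $\alpha$.

Take $A=B$ of rank one, so that $J(A\cdot A)=A\cdot A$. The equation for $\Psi$ gives $2\,tA\cdot A=J(A'\cdot A)$ with $A'=(t+\tilde t+\alpha)A$. The differential of the right-hand side vanishes at every $H$ with $AH=0$ and $HA=0$. In particular,
\begin{equation}
\tr(H\,tA)=0\quad\text{if $A,H$ have rank one, $AH=0$ and $HA=0$.}
\label{rot}
\end{equation}
Write $tA=\sum_i X_iA\tilde X_i$. Rank-one nilpotent matrices span $\mathfrak{sl}_N$ and $\mathfrak{sl}_M$. So (\ref{rot}) says that $\sum_i X_i\otimes\tilde X_i$ is orthogonal to $\mathfrak{sl}_N\otimes\mathfrak{sl}_M$ under the trace pairing. Hence $tA=XA+A\tilde X$, which is a rotation plus a scalar.

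Next put $g=\lambda f$ in the equation for $\Phi$, and use
\[
\Bez(\lambda f,f)=f\otimes f,\qquad
\Bez(\lambda u,f)+\Bez(\lambda f,u)=u\otimes f+f\otimes u
\]
with $u=T_0f$. We obtain $\Bez\bigl(([T_0,\lambda]-\alpha\lambda)f,\,f\bigr)=0$. Thus every $f$ is an eigenvector of $[T_0,\lambda]-\alpha\lambda$, so this operator is a constant $\beta$. It follows that $T_0-(\alpha\lambda+\beta)\partial_\lambda$ is a $\C[\lambda]$-linear map from $W$ to $\C(\lambda)$. Such a map is multiplication by a rational function, which proves (iv).

\medskip
(v) \emph{Locality gives the recurrence conditions.}
Subtract the rotation and put $h=\alpha\lambda+\beta$. Since $Te_v\in W_v$, the finite poles of $h\,e_v'/e_v+\varphi$ lie among
\begin{equation}
\mu_{n-\rho},\dots,\mu_{n-1},\qquad \nu_{m-\rho},\dots,\nu_{m-1}.
\label{window}
\end{equation}
Let $a$ be a value of $(\mu_n)$ with $h(a)\ne0$. Whenever $a$ is missing from (\ref{window}), we have $h(a)\ord_ae_v=-\Res_a\varphi$. Since $\ord_ae_v$ increases at each occurrence of $a$, no occurrence can lie between two blocks of length $\rho$ that omit $a$.

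Hence $a$ is weakly recurrent, and it occurs in every block of length $\rho$ near at least one end of the sequence. There are at most $2\rho$ such values. The same holds for $(\nu_m)$, so $h\in\mathcal A$.

Subtract $Y_h$, enlarging $\rho$ if necessary. Now $T$ is multiplication by a function $f$ whose finite poles lie in (\ref{window}) for every $v$. Thus $f\in\mathcal R$. After subtracting $K_f$ we have $T=0$. Then (\ref{key}) with $F=\lambda SG$ gives $S=0$. So $T'=0$, and the symmetry vanishes by (ii).

Uniqueness of the decomposition is read off from $T$. We have just seen that $T$ determines a local symmetry, and the commutator of two symmetries corresponds to the commutator of their operators on $W\otimes V$. This gives (\ref{comm}) and completes the proof of (A).
\medskip

We turn to (B). Choose a constant $\nu_m$ different from all $\mu_n$. The flows $K_f$ listed in (B) involve only the variables on one line $m=\mathrm{const}$, and these variables are independent because their linear parts are. By (\ref{comm}), the flows commute with $K_\lambda$, so they are symmetries of (\ref{chain}).

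Conversely, a local symmetry of (\ref{chain}) satisfies
\begin{equation}
\partial_xQ_n=Q_{n+1}+\mu_nQ_n-Q_nr_{n+1}q_n-q_nR_{n+1}q_n-q_nr_{n+1}Q_n
\label{linchain}
\end{equation}
and the equation obtained by the reflection combined with $x\to-x$. We use symbols with $e_n=e_{0,n}$. The linear part of $\partial_x$ multiplies a symbol by $\Lambda=\sum\lambda_i-\sum\kappa_j$.

Let $b$ be an irreducible factor of a denominator of the symmetry. By locality it occurs for only finitely many $n$, so some entry has a pole of maximal order along $b$. By (\ref{linchain}) or its reflection, $\partial_x$ does not raise this order. Hence $b$ divides $\partial_xb$. If $b$ vanished at zero, its lowest homogeneous part would be an eigenvector of multiplication by the nonconstant function $\Lambda$, which is impossible. So the symmetry is regular.

The homogeneous equation for a symbol is $Z_{n+1}=(\Lambda-\mu_n)Z_n$, with solution $Z_n=e_n(\Lambda)Z_0$. If $Z_0\ne0$, then for sufficiently negative $n$ this has a pole on a hyperplane $\Lambda=\mathrm{const}$. In two or more variables, neither the symbols nor the particular solutions used below have such poles. The homogeneous solution is then zero.

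Let $\eta_n$ be an entry of $HR_n^0H$, as in (ii). Here it satisfies $\eta_n=-\mu_n\eta_{n+1}$. The quadratic terms of (\ref{linchain}) at $r=0$ give
\[
Z_{n+1}-(\lambda_1+\lambda_2-\mu_n)Z_n=\eta_{n+1}e_n(\lambda_1)e_n(\lambda_2),
\]
so $Z_n=\eta_ne_n(\lambda_1)e_n(\lambda_2)/(\lambda_1\lambda_2)$. If $\eta\ne0$, then $\eta_n\ne0$ and $\mu_n\ne0$ for all large $n$. The pole of $Z_n/e_n(\lambda_1)$ at $\lambda_1=0$ then contradicts locality. Thus there are no constant terms.

Lowest terms of degree at least two vanish, since they solve the homogeneous equation. A term of $Q_n$ linear in $r$ has a symbol $e_n(-\kappa)Z_0=O(\kappa^{\rho-n})$ for all $n$, so it vanishes too. The symmetry is therefore determined by linear terms $Tq$, $T'r$, and the homogeneous equation gives
\[
T\bigl(e_n(\lambda)H\bigr)=e_n(\lambda)\,\varphi(\lambda)H,\qquad
T'\bigl(B/e_n(\kappa)\bigr)=\psi(\kappa)B/e_n(\kappa),
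\]
where $\varphi,\psi$ are operator-valued rational functions.

Put $\Gamma(H,B)\tilde H=HB\tilde H+\tilde HBH$. Evaluate the part of $Q_n$ that is quadratic in $q$ and linear in $r$ on the waves $e_n(\lambda_1)H$, $e_n(\lambda_2)\tilde H$ and $B/e_n(\kappa)$. The function in (\ref{s}) satisfies
\[
s_{n+1}-(\Lambda-\mu_n)s_n=e_n(\lambda_1)e_n(\lambda_2)/e_{n+1}(\kappa),
\]
and $T$ commutes with $u_n\mapsto u_{n+1}+\mu_nu_n$. By (\ref{linchain}), this cubic part therefore has the symbol
\begin{multline*}
s_n\bigl[\Gamma(\varphi(\lambda_1)H,B)+\Gamma(H,\psi(\kappa)B)+\Gamma(H,B)\varphi(\lambda_2)\bigr]\tilde H\\
-\sum_k s_k\,T_{nk}\Gamma(H,B)\tilde H .
\end{multline*}
A symbol has no pole at $\kappa=\lambda_1$, so
\begin{equation}
\Gamma(\varphi(\kappa)H,B)+\Gamma(H,\psi(\kappa)B)=[\varphi(\lambda_2),\Gamma(H,B)].
\label{gamma}
\end{equation}

The span of the operators $\Gamma(H,B)$ contains all rotations, and these act irreducibly on $M\times N$ matrices. The left-hand side of (\ref{gamma}) is independent of $\lambda_2$, so Schur's lemma gives $\varphi=f(\lambda)+t$ with $f$ scalar and $t$ constant. Since $\tr\Gamma(H,B)=(M+N)\tr(HB)$, the trace of (\ref{gamma}) gives $\tr(H\,\psi B)=-\tr(B\,\varphi H)$. Thus $\varphi$ determines $\psi$.

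Finally, let $H$ have rank one with $HB=0$ and $BH=0$, and apply (\ref{gamma}) to $H$. We get $H(\psi B)H=0$, and hence $\tr(B\,tH)=0$. This is (\ref{rot}) for the transpose of $t$, so $t$ is a rotation plus a scalar. As in (v), locality forces the finite poles of $f$ to be recurrent values of $(\mu_n)$. This proves (B).

Note that (B) explains the observation of~\cite{AS} for the lattice (\ref{chain}). A flow of range $\rho$ with a pole at $a$ requires $a$ to occur among any $\rho$ consecutive parameters. For $\rho=1$ this forces $\mu_n$ to be constant, whereas $\rho=2$ already allows aperiodic sequences.

A few examples show the possibilities in (A). For constant parameters, the symmetries are the three hierarchies attached to $\infty$, $\mu$ and $\nu$, two flows (\ref{Y}), and the rotations. If no parameter value is repeated, only the polynomial flows and the rotations remain. If $\mu_n$ is the exponent of $2$ in $3n+1$, every nonnegative integer is recurrent, so this aperiodic system has infinitely many rational hierarchies. If $\nu_m$ is constant and $\mu_n$ jumps once from $a$ to $b$, no flow $K_f$ has a pole at $a$ or $b$, yet both flows (\ref{Y}) survive.

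The classification concerns rational symmetries of bounded range; it does not cover nonlocal symmetries or explicitly $x$-dependent symmetries of (\ref{chain}). The scalar systems of~\cite{Tsu} are the case $M=N=1$, in which there are no rotations and $J$ is the identity.

\end{document}
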